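\documentclass[a4paper,11pt,notitlepage]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\per}{per}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The maximum permanent of matrices with $k$ zeros in each row and column}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $(0,1)$-matrices of order $n$ with exactly $k$ zeros in each row and column. For every $n\ge 9000$ and every divisor $k$ of $n$, we prove that the permanent is maximal if and only if the zeros form $n/k$ square blocks. Equivalently, the $k\times n$ Latin rectangles with the most extensions are those made up of Latin squares. McKay and Wanless proved this in 1998 for $n\ge5k$, leaving the cases $n=3k$ and $n=4k$, and the statement is false for some small $n$. The main tool is a bound for the rook polynomial of a regular bipartite graph, which is valid between its zeros.
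\end{abstract}

The \emph{permanent} of a square matrix $M$ of order $n$ is $\per M=\sum_\pi\prod_i M_{i,\pi(i)}$, where $\pi$ runs over the permutations of $\{1,\dots,n\}$. Let $\Lambda_n^k$ be the set of $(0,1)$-matrices of order $n$ with $k$ ones in each row and column, and let $J=J_n$ be the matrix of ones. For $A\in\Lambda_n^k$, the number $\per(J-A)$ counts the permutations that avoid the ones of $A$. If $k=1$ it is the number of derangements, but for larger $k$ it depends on how the forbidden positions are arranged. To find the best arrangement is one of the problems on Minc's list \cite{Minc,CW}.

The problem also arises for Latin rectangles. If $A$ records which symbols occur in which columns of a $k\times n$ Latin rectangle, then $\per(J-A)$ is the number of ways to add another row. When $n=mk$ for an integer $m$, there is a natural candidate for the maximum, which goes back to Godsil and McKay \cite{GM}. It consists of $m$ Latin squares on disjoint sets of symbols, so that $A=J_k\oplus\dots\oplus J_k$.

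For $m=2$ the candidate is optimal by Br\'egman's theorem \cite{Bre}. McKay and Wanless \cite{MW} proved that it is optimal for all $m\ge5$, and they also treated $k=2$ completely. On the other hand, it is not optimal for $(n,k)=(6,2)$ or $(9,3)$. As far as we know, the two families $m=3$ and $m=4$ have remained open since then. In particular, it was not known whether there are infinitely many exceptions.

In this article we show that there are only finitely many. The candidate is the unique maximiser whenever $n\ge9000$ (Theorem~\ref{thm:main}). We do not obtain the complete list of exceptions, but any exception has $m=3$ and $k<3000$, or $m=4$ and $k<350$.

Like McKay and Wanless, we write the permanent as an integral of the rook polynomial of $A$. To the right of all zeros the candidate has the largest rook polynomial, and Section~\ref{sec:walks} gives a version of their argument for this. The difficulty is the interval containing the zeros, where no such comparison holds. In Section~\ref{sec:laguerre} we expand the rook polynomial in Laguerre polynomials, and bound the coefficients in terms of the singular values of $A$. For large $n$ this makes the contribution from that interval exponentially small in comparison, for every fixed ratio $n/k>2$. The main theorem follows in Section~\ref{sec:max}, and Section~\ref{sec:general} gives an upper bound which does not require $k$ to divide $n$.

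The connection between permutations with forbidden blocks and Laguerre polynomials was found by Even and Gillis \cite{EG}. For fixed $k$ and large $n$, not necessarily a multiple of $k$, the structure of the maximisers was studied by Wanless \cite{Wan}. Expansions of a permanent around a constant matrix have been used for approximation, for instance by McCullagh \cite{McC} and by Han and Niles-Weed \cite{HN}.

\section{Definitions and examples}

Throughout, $1\le k\le n$ and $m=n/k$. We assume that $m$ is an integer only when we say so. In that case $B$ denotes the direct sum of $m$ copies of $J_k$. Two matrices are \emph{equivalent} if they differ by a permutation of the rows and a permutation of the columns.

\begin{definition}
For a real matrix $M$ of order $n$, let $r_j(M)$ be the sum of the permanents of its $j\times j$ submatrices, with $r_0(M)=1$. The rook polynomial of $M$ is
\[
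\rho_M(x)=\sum_{j=0}^n(-1)^jr_j(M)x^{n-j}.
\]
\end{definition}

The rook polynomial of $J_k$ is the monic Laguerre polynomial
\[
L_k(x)=\sum_{j=0}^k(-1)^j\binom kj^2j!\,x^{k-j}.
\]
Rook polynomials multiply under direct sums, so $\rho_B=L_k^m$.

If we expand the products in $\per(tJ+M)$ and collect the terms with $j$ factors from $M$, we get
\begin{equation}\label{eq:shift}
\per(tJ+M)=\sum_{j=0}^n r_j(M)\,(n-j)!\,t^{n-j}.
\end{equation}
With $t=1$ and $M=-A$, this gives the classical formula
\begin{equation}\label{eq:integral}
\per(J-A)=\int_0^\infty\rho_A(x)e^{-x}\,dx.
\end{equation}

We identify $A\in\Lambda_n^k$ with the $k$-regular bipartite graph whose $2n$ vertices are the rows and columns of $A$, and whose edges are the ones.

\begin{definition}
The defect $\delta(A)$ is the number of induced paths with three edges in this graph. A path is not distinguished from its reversal.
\end{definition}

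\begin{lemma}\label{lm:defect}
If $m$ is an integer and $A\in\Lambda_n^k$ is not equivalent to $B$, then $\delta(A)\ge4$.
\end{lemma}

\begin{proof}
Some component of the graph is not complete bipartite. It contains two vertices at distance three, so $\delta(A)>0$. There are $nk(k-1)^2=m\bigl(k(k-1)\bigr)^2$ paths with three edges, which is a multiple of four. Those that are not induced come in groups of four, one for each $4$-cycle. Hence $4$ divides $\delta(A)$.
\end{proof}

\begin{example}\label{ex:six}
Let $n=6$ and $k=2$, and let $A=(J_3-I)\oplus(J_3-I)$. The graph consists of two hexagons, and $\delta(A)=12$. We have
\[
\rho_B(x)=(x^2-4x+2)^3,\qquad \rho_A(x)=(x^3-6x^2+9x-2)^2,
\]
and $\rho_B(x)-\rho_A(x)=3x^2-12x+4$. This is positive for large $x$, but the small values of $x$ decide the sign of the integral. Indeed, $\per(J-B)=80$ and $\per(J-A)=82$.
\end{example}

\section{The rook polynomial beyond its zeros}\label{sec:walks}

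For a vertex $v$ of a graph $G$, the \emph{path tree} $T(G,v)$ has as nodes the paths in $G$ that start at $v$. Its root is the path of length zero, and the children of a path are its extensions by one edge.

We use two standard facts about the matching polynomial of a graph $G$. Its zeros are real, by Heilmann and Lieb \cite{HL}. The sum of their $\ell$th powers is the sum, over all vertices $v$, of the number of closed walks of length $\ell$ from the root of $T(G,v)$. This is due to Godsil \cite{God}.

The matching polynomial of the graph of $A$ is $\rho_A(t^2)$. Thus the zeros $\lambda_1,\dots,\lambda_n$ of $\rho_A$ are real and nonnegative, and $s_j(A)=\sum_i\lambda_i^j$ is half the total number of such closed walks of length $2j$. We write $c_j=\binom{2j}{j}/(j+1)$ for the Catalan numbers.

\begin{lemma}\label{lm:walks}
For $A\in\Lambda_n^k$ and $j\ge1$ we have
\[
m\,s_j(J_k)\le s_j(A)\le n\,c_jk^j.
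\]
Moreover, $s_4(A)\ge m\,s_4(J_k)+\delta(A)$.
\end{lemma}

\begin{proof}
A path $v_0\dots v_d$ contains $\lceil d/2\rceil$ vertices on the side opposite to $v_d$. It therefore has at least $k-\lceil d/2\rceil$ children, and at most $k$. In the complete bipartite graph $K_{k,k}$ it has exactly $k-\lceil d/2\rceil$ children.

Working down from the root, we can thus embed the path tree of $K_{k,k}$ in each of the $2n$ path trees of $A$, and each of these in the rooted tree where every node has $k$ children. The last tree has $c_jk^j$ closed walks of length $2j$ from the root. This proves the first statement.

For $d\le2$ the number of children is always exactly $k-\lceil d/2\rceil$, so the first embedding covers all nodes of depth at most three. An induced path $v_0v_1v_2v_3$ has $k-1$ children, of which only $k-2$ are covered. Walking from the root to the remaining child and back gives an additional closed walk of length eight. Each induced path can be started from either end, so there are at least $2\delta(A)$ additional walks.
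\end{proof}

Since $c_j\le4^j$, all zeros of $\rho_A$ lie in $[0,4k]$. For $x>4k$ we then have
\begin{equation}\label{eq:log}
\log\rho_A(x)=n\log x-\sum_{j\ge1}\frac{s_j(A)}{jx^j},
\end{equation}
and Lemma~\ref{lm:walks} gives
\begin{equation}\label{eq:compare}
L_k(x)^m\ge\rho_A(x)\,e^{\delta(A)/(4x^4)}\ge\rho_A(x)\left(1+\frac{\delta(A)}{4x^4}\right).
\end{equation}

To make use of \eqref{eq:compare} we need a point where $\rho_A(x)e^{-x}$ is large. For $m>2$, put
\[
x_0=\frac{m^2k}{m-1}>4k\qquad\text{and}\qquad N=\left(\frac{n-k}{e}\right)^n.
\]

\begin{lemma}\label{lm:peak}
If $m>2$ and $A\in\Lambda_n^k$, then $\rho_A(x_0)e^{-x_0}\ge N$.
\end{lemma}

\begin{proof}
Let $y=(1+u)^2/u$ with $u>1$. We claim that
\[
\log y-\sum_{j\ge1}\frac{c_j}{jy^j}=\log u+\frac1u.
\]
The derivative of the left hand side with respect to $y$ is
\[
\sum_{j\ge0}c_jy^{-j-1}=\frac{1-\sqrt{1-4/y}}{2}=\frac1{1+u},
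\]
and $dy/du=1-u^{-2}$. Hence both sides have derivative $(u-1)/u^2$ with respect to $u$. Their difference tends to zero as $u\to\infty$, which proves the claim.

By \eqref{eq:log} and the upper bound in Lemma~\ref{lm:walks}, it follows that $\rho_A(ky)\ge(kue^{1/u})^n$. Now take $u=m-1$. Then $ku=n-k$ and $ky=x_0=n+n/u$.
\end{proof}

\begin{lemma}\label{lm:gain}
If $m\ge3$ is an integer and $A\in\Lambda_n^k$ is not equivalent to $B$, then
\[
\int_{4k}^\infty\bigl(\rho_B(x)-\rho_A(x)\bigr)e^{-x}\,dx\ge\left(\frac{2}{3n}\right)^4N.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:compare} and Lemma~\ref{lm:defect}, for $x>4k$ the difference $\rho_B(x)-\rho_A(x)$ is at least
\[
x^{-4}\rho_A(x)=x^{n-4}\prod_{i=1}^n\left(1-\frac{\lambda_i}{x}\right).
\]
The hypotheses force $k\ge2$, and so $n\ge6$. This function is therefore positive and increasing, and the integral from $x_0$ to infinity is already at least $x_0^{-4}\rho_A(x_0)e^{-x_0}$. We conclude by Lemma~\ref{lm:peak} and the inequality $x_0=nm/(m-1)\le3n/2$.
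\end{proof}

\section{An expansion in Laguerre polynomials}\label{sec:laguerre}

We now turn to the interval $[0,4k]$. For the Laguerre polynomials there is the classical inequality \cite[(7.21.3)]{Sze}, which in our normalisation reads
\begin{equation}\label{eq:szego}
|L_j(x)|\le j!\,e^{x/2}\qquad(x\ge0).
\end{equation}
It shows that $|\rho_B(x)|\le(k!)^me^{mx/2}$. The following theorem says that for large $k$, every matrix in $\Lambda_n^k$ obeys this bound up to a factor $e^{o(n)}$. Let
\[
\beta(k)=\frac1{\sqrt k}+\frac{\log(k+1)}{k}.
\]

\begin{theorem}\label{thm:bound}
For $A\in\Lambda_n^k$ and $x\ge0$ we have
\[
|\rho_A(x)|\le\frac{n!}{m^n}\,e^{n\beta(k)}\,e^{mx/2}.
\]
\end{theorem}

The proof takes four lemmas. We write $A=J/m+C$, so that all row and column sums of $C$ are zero.

\begin{lemma}\label{lm:expand}
We have
\[
\rho_A(x)=\sum_{j=0}^n(-1)^jr_j(C)\,m^{j-n}L_{n-j}(mx).
\]
\end{lemma}

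\begin{proof}
Expand the products in $r_\ell(J/m+C)$. Once $j$ entries of $C$ have been chosen, in distinct rows and columns, the other $i=\ell-j$ positions can be chosen in $\binom{n-j}{i}^2i!$ ways, and each contributes a factor $1/m$. Hence
\[
\rho_A(x)=\sum_j(-1)^jr_j(C)\sum_i(-1)^i\binom{n-j}{i}^2i!\,m^{-i}x^{n-j-i},
\]
and the inner sum is $m^{j-n}L_{n-j}(mx)$.
\end{proof}

The coefficients $r_j(C)$ are sums of terms of both signs. We compare them with the corresponding numbers for positive semidefinite matrices, in the manner of Marcus and Newman \cite{MN}.

Let $g=(g_1,\dots,g_n)^T$ consist of independent standard complex Gaussian variables. Thus $\E\,g_i^a\bar g_i^{\,b}$ equals $a!$ if $a=b$, and is zero otherwise. If $X_1,\dots,X_j$ and $Y_1,\dots,Y_j$ are real linear combinations of the $g_i$, then
\begin{equation}\label{eq:wick}
\E\,X_1\cdots X_j\,\overline{Y_1\cdots Y_j}=\per\bigl(\E\,X_a\overline{Y_b}\bigr)_{a,b=1}^j.
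\end{equation}
This is Wick's formula. It holds because both sides are multilinear, and they agree when every $X_a$ and $Y_b$ is one of the $g_i$.

\begin{lemma}\label{lm:polar}
We have
\[
\sum_{j=0}^n|r_j(C)|\,(n-j)!\,m^{j-n}\le\frac12\left(\per\bigl((AA^T)^{1/2}\bigr)+\per\bigl((A^TA)^{1/2}\bigr)\right).
\]
\end{lemma}

\begin{proof}
Let $C=U\Sigma V^T$ be a real singular value decomposition, and put
\[
P=U\Sigma U^T=(CC^T)^{1/2},\qquad Q=V\Sigma V^T=(C^TC)^{1/2}.
\]
The random vectors $X=U\Sigma^{1/2}g$ and $Y=V\Sigma^{1/2}g$ satisfy $\E\,XY^*=C$, $\E\,XX^*=P$ and $\E\,YY^*=Q$. Let $e_j$ be the $j$th elementary symmetric polynomial. Summing \eqref{eq:wick} over all pairs of $j$-element sets of coordinates, we find
\[
r_j(C)=\E\,e_j(X)\overline{e_j(Y)},\qquad r_j(P)=\E\,|e_j(X)|^2,\qquad r_j(Q)=\E\,|e_j(Y)|^2.
\]
Thus $|r_j(C)|\le\bigl(r_j(P)+r_j(Q)\bigr)/2$. By \eqref{eq:shift}, the sum in the lemma is at most the mean of $\per(J/m+P)$ and $\per(J/m+Q)$.

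Since $CJ=JC=0$, we also have $PJ=JP=0$, and therefore
\[
(J/m+P)^2=(J/m)^2+CC^T=AA^T.
\]
As $J/m+P$ is positive semidefinite, it equals $(AA^T)^{1/2}$. In the same way, $J/m+Q=(A^TA)^{1/2}$.
\end{proof}

Let $h_n$ denote the complete homogeneous symmetric polynomial of degree $n$. The next estimate is not new; an argument of this kind is used in \cite{HN}.

\begin{lemma}\label{lm:psd}
If $H$ is a real positive semidefinite matrix with eigenvalues $\sigma_1,\dots,\sigma_n$, then
\[
\per H\le\frac{n!}{n^n}\,h_n(\sigma_1,\dots,\sigma_n).
\]
\end{lemma}

\begin{proof}
Write $H=WDW^T$, with $W$ orthogonal and $D$ diagonal, and let $Z=WD^{1/2}g$. By \eqref{eq:wick} and the inequality between the arithmetic and geometric means,
\[
\per H=\E\prod_i|Z_i|^2\le\frac1{n^n}\,\E\Bigl(\sum_i|Z_i|^2\Bigr)^n=\frac1{n^n}\,\E\Bigl(\sum_i\sigma_i|g_i|^2\Bigr)^n.
\]
Since $\E\,|g_i|^{2a}=a!$, each monomial of degree $n$ in the $\sigma_i$ has coefficient $n!$ in the last expectation.
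\end{proof}

\begin{lemma}\label{lm:hn}
If $\sigma_1,\dots,\sigma_n$ are the singular values of $A\in\Lambda_n^k$, then
\[
h_n(\sigma_1,\dots,\sigma_n)\le k^ne^{n\beta(k)}.
\]
\end{lemma}

\begin{proof}
Let $y_i=\sigma_i/k$. The matrix $A/k$ is doubly stochastic, so $0\le y_i\le1$. Moreover $\sum_i\sigma_i^2=nk$ is the number of ones in $A$. It follows that $\sum_iy_i^j\le m$ for all $j\ge2$, and by the Cauchy--Schwarz inequality that $\sum_iy_i\le\sqrt{nm}=m\sqrt k$. With $\theta=k/(k+1)$ we get
\[
\begin{split}
\theta^nh_n(y_1,\dots,y_n)&\le\prod_i\frac1{1-\theta y_i}=\exp\Bigl(\sum_{j\ge1}\frac{\theta^j}{j}\sum_iy_i^j\Bigr)\\
&\le\exp\Bigl(m\theta\sqrt k+m\bigl(\log(k+1)-\theta\bigr)\Bigr).
\end{split}
\]
Finally $\theta^{-n}\le e^m$ and $1+\theta(\sqrt k-1)\le\sqrt k$, so
\[
\log h_n(y_1,\dots,y_n)\le m\bigl(\sqrt k+\log(k+1)\bigr)=n\beta(k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
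By Lemma~\ref{lm:expand} and \eqref{eq:szego},
\[
|\rho_A(x)|\le e^{mx/2}\sum_j|r_j(C)|\,(n-j)!\,m^{j-n}.
\]
Both square roots in Lemma~\ref{lm:polar} have the singular values of $A$ as their eigenvalues. By Lemmas~\ref{lm:psd} and~\ref{lm:hn}, the sum is therefore at most $n!\,(k/n)^ne^{n\beta(k)}$.
\end{proof}

\section{The maximum permanent}\label{sec:max}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $k$ divide $n$, and suppose that $n\ge9000$, or that $n\ge4k$ and $k\ge350$. Then every $A\in\Lambda_n^k$ satisfies
\[
\per(J-A)\le\per(J-B)=\int_0^\infty L_k(x)^{n/k}e^{-x}\,dx,
\]
with equality if and only if $A$ is equivalent to $B$.
\end{theorem}

We first measure the contribution from $[0,4k]$ against $N$. Let
\[
\gamma(m)=\log(m-1)-2+\frac4m.
\]
We have $\gamma(2)=0$ and $\gamma'(m)=(m-2)^2/\bigl(m^2(m-1)\bigr)$, so $\gamma$ is positive and increasing for $m>2$.

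\begin{lemma}\label{lm:loss}
If $m>2$ and $A\in\Lambda_n^k$, then
\[
\int_0^{4k}|\rho_A(x)|e^{-x}\,dx\le\frac{2e\sqrt n}{m-2}\,e^{-n(\gamma(m)-\beta(k))}N.
\]
\end{lemma}

\begin{proof}
We apply Theorem~\ref{thm:bound}, together with
\[
\int_0^{4k}e^{(m/2-1)x}\,dx\le\frac{2}{m-2}\,e^{2n-4k}\qquad\text{and}\qquad\frac{n!}{m^n}\le e\sqrt n\left(\frac ke\right)^n.
\]
Since $n-k=(m-1)k$, we have $(k/e)^ne^{2n-4k}=e^{-n\gamma(m)}N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k=1$ or $m=1$, all matrices in $\Lambda_n^k$ are equivalent. If $m=2$, then $J-A\in\Lambda_{2k}^k$. Br\'egman's theorem states that a matrix in $\Lambda_n^k$ has permanent at most $(k!)^{n/k}$, with equality exactly when it is equivalent to a direct sum of copies of $J_k$; see \cite{Bre,AF}. For $m=2$, the matrix $J-A$ has this form if and only if $A$ does.

Now let $k\ge2$ and $m\ge3$, and suppose that $A$ is not equivalent to $B$. We split the integral \eqref{eq:integ} at $4k$. Lemma~\ref{lm:gain}, and Lemma~\ref{lm:loss} applied to both $A$ and $B$, give
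\begin{equation}\label{eq:integ}
\begin{split}
\per(J-B)-\per(J-A)&=\int_0^\infty\bigl(\rho_B(x)-\rho_A(x)\bigr)e^{-x}\,dx\\
&\ge N\left(\frac{16}{81n^4}-4e\sqrt n\,e^{-n(\gamma(m)-\beta(k))}\right),
\end{split}
\end{equation}
where the equality is \eqref{eq:integral}. Since $81e/4<56$, the difference is positive provided that
\[
\gamma(m)>\beta(k)+\eta(n),\qquad\text{where }\eta(n)=\frac{\log(56\,n^{9/2})}{n}.
\]
The functions $\beta$ and $\eta$ are decreasing for $k\ge2$ and $n\ge6$. The following table therefore verifies this condition in three ranges.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Range & $\gamma(m)>$ & $\beta(k)<$ & $\eta(n)<$\\
\hline
$m\ge3$, $k\ge3000$, $n\ge9000$ & $0.0264$ & $0.0210$ & $0.0051$\\
$m\ge4$, $k\ge350$, $n\ge1400$ & $0.0986$ & $0.0703$ & $0.0262$\\
$m\ge26$, $k\ge2$, $n\ge9000$ & $1.37$ & $1.26$ & $0.0051$\\
\hline
\end{tabular}
\end{center}
The second row covers the hypothesis $n\ge4k$, $k\ge350$. If $n\ge9000$, then the first row covers $m=3$, the second covers $4\le m\le25$, and the third covers the rest.
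\end{proof}

By K\H{o}nig's theorem every $A\in\Lambda_n^k$ is a sum of $k$ permutation matrices, and so it comes from a Latin rectangle. Theorem~\ref{thm:main} thus has the following consequence.

\begin{corollary}
Let $n\ge9000$ and let $k<n$ be a divisor of $n$. A $k\times n$ Latin rectangle has the largest possible number of extensions by one row if and only if its columns can be partitioned into $n/k$ Latin squares of order $k$.
\end{corollary}

\section{When $k$ does not divide $n$}\label{sec:general}

Neither \eqref{eq:compare} nor Lemma~\ref{lm:loss} requires $m$ to be an integer. We obtain a counterpart of Br\'egman's bound for matrices in which the ones are in the majority.

\begin{corollary}
For every $\varepsilon>0$ there is $c>0$ such that, for all sufficiently large $n$, all $k\le n/(2+\varepsilon)$ and all $A\in\Lambda_n^k$,
\[
\per(J-A)\le(1+e^{-cn})\int_{4k}^\infty L_k(x)^{n/k}e^{-x}\,dx.
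\]
If $k$ divides $n$, then $\per(J-B)$ is at least $1-e^{-cn}$ times this integral.
\end{corollary}

\begin{proof}
Call the integral $S$. Since $\rho_A$ is positive and increasing for $x>4k$, inequality \eqref{eq:compare} and Lemma~\ref{lm:peak} give
\[
S\ge\int_{4k}^\infty\rho_A(x)e^{-x}\,dx\ge\rho_A(x_0)e^{-x_0}\ge N.
\]
The first inequality is an equality for $A=B$. So it suffices to show that the bound in Lemma~\ref{lm:loss} is at most $e^{-cn}N$.

Let $c=\gamma(2+\varepsilon)/3$, and choose $k_0$ with $\beta(k_0)\le c$. For $k\ge k_0$ we have $\gamma(m)-\beta(k)\ge2c$. For $k<k_0$ the same is true when $n$ is large, because $\beta(k)<2$ and $\gamma(m)\ge\gamma(n/k_0)\to\infty$. Finally, $2e\sqrt n/\varepsilon\le e^{cn}$ for large $n$.
\end{proof}

\section{Open problems}

Together with \cite{MW}, Theorem~\ref{thm:main} leaves finitely many pairs $(n,k)$ with $k\mid n$ undecided. Most of them are far too large for an exhaustive search.

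\begin{problem}
Are $(6,2)$ and $(9,3)$ the only pairs $(n,k)$ with $k\mid n$ for which $B$ fails to maximise $\per(J-A)$?
\end{problem}

The term $1/\sqrt k$ in $\beta(k)$ is the main reason for the size of our thresholds. A positive answer to the next question would remove it, and would contain both \eqref{eq:szego} and Br\'egman's bound for $\Lambda_n^k$.

\begin{problem}
Is $|\rho_A(x)|\le\bigl(k!\,e^{x/2}\bigr)^{n/k}$ for all $A\in\Lambda_n^k$ and all $x\ge0$?
\end{problem}

When $n/k$ is not an integer we only have an upper bound.

\begin{problem}
Find the maximum of $\per(J-A)$ over $\Lambda_n^k$, up to a factor $1+o(1)$, when $n\to\infty$ and $n/k$ tends to a number greater than two which is not an integer.
\end{problem}

\end{document}
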